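\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{recurrence}[theorem]{Recurrence}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Ex}{\operatorname{Ex}}
\newcommand{\dbl}{\operatorname{dbl}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Perm}[1]{\operatorname{Perm}_{#1}}
\newcommand{\bl}[1]{\llbracket #1 \rrbracket}
\newcommand{\Ttop}{T_{\operatorname{top}}}
\newcommand{\Tmid}{T_{\operatorname{mid}}}
\newcommand{\Tbot}{T_{\operatorname{bot}}}
\newcommand{\Tsub}{T_{\operatorname{sub}}}

\title{The Doubling Problem for\\ Generalized Davenport-Schinzel Sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that doubling one letter of a forbidden sequence can change the order of growth of its extremal function:
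$\Ex(abcacbca,n)=\Theta(n\alpha(n))$, whereas $\Ex(abcaccbca,n)=\Theta(n\alpha^2(n))$.
This settles the doubling problem for generalized Davenport-Schinzel sequences.
In the other direction, we prove that for every forbidden sequence the effect of doubling on $\Ex(\sigma,n)/n$
is at most polynomial, up to powers of $\alpha(n)$.
We also prove the conjecture of Pettie and Nivasch that avoiding both $ababa$ and $abcacbc$ forces linear length,
and we show that every $M$-shaped sequence has extremal function at most $n\cdot\operatorname{poly}(\alpha(n))$.
\end{abstract}

\section{Introduction}

Let $\Ex(\sigma,n)$ be the greatest length of a sparse sequence over $n$ letters with no subsequence isomorphic to $\sigma$.
When $\sigma$ is an alternation $abab\cdots$ this is the extremal function of Davenport and Schinzel~\cite{DS65},
whose growth is now well understood~\cite{HS86,ASS89,Nivasch10,PettieSharp}.
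For any $\sigma$, the ratio $\Ex(\sigma,n)/n$ is at most exponential in a power of the inverse-Ackermann function
$\alpha(n)$~\cite{Klazar92,Nivasch10}. The aim of the general theory is to find out which features of $\sigma$ determine this ratio.
This paper is about the simplest feature of all, the immediate repetition of a letter.

\paragraph{The doubling problem.}
In the 1992 paper that began the subject, Adamec, Klazar, and Valtr~\cite{AKV92} showed that
lengthening a run $aa$ in $\sigma$ does not affect the order of growth of $\Ex(\sigma,n)$.
The step from $a$ to $aa$ has remained open. If it were harmless too, the theory would reduce to sequences without immediate repetitions.
Pettie~\cite[\S9]{Pettie15} states the problem explicitly and considers a positive answer plausible.
We give a counterexample on three letters and determine both of its extremal functions up to constant factors.

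\paragraph{The cost of doubling.}
Once doubling is known to matter, one wants to know how much it can matter.
We prove a bound that applies to every $\sigma$. It shows that doubling cannot turn polynomial growth in $\alpha(n)$
into superpolynomial growth, and cannot raise the degree $t$ in a bound of the form $n2^{O(\alpha^t(n))}$.

\paragraph{Zig-zagging patterns.}
The general bound lets us build large forbidden sequences one letter at a time while keeping the growth polynomial in $\alpha(n)$.
In this way we answer a question from~\cite{Pettie15} on the $M$-shaped sequences $ab\cdots z\cdots bab\cdots z\cdots ba$.

\subsection{Notation and Terminology}\label{sect:notation}

We write $|S|$ for the length of a sequence $S$ and $\|S\|$ for its number of distinct letters.
We say that $S$ \emph{contains} $\sigma$, written $\sigma\prec S$, if a subsequence of $S$ equals $\sigma$ after an injective renaming of letters.
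Otherwise $S$ is \emph{$\sigma$-free}. Forbidden sequences have length at least two.
An \emph{interval} is a subsequence occupying consecutive positions.
A sequence is \emph{$r$-sparse} if equal letters are always at distance at least $r$. Define
\[
\Ex(\sigma,n)=\max\{|S| \;:\; S \text{ is $\sigma$-free and $\|\sigma\|$-sparse, and } \|S\|\le n\},
\]
which is finite by the pigeonhole principle.

A \emph{block} is an interval of distinct letters, and $\bl{S}$ is the least number of blocks into which $S$ can be cut.
Scan $S$ from left to right, deleting any occurrence equal to one of the last $r-1$ retained letters.
At most $r-1$ occurrences are deleted from each block. Therefore
\begin{equation}\label{eq:sparsify}
S \text{ has an $r$-sparse subsequence of length at least } |S|-(r-1)\bl{S}.
\end{equation}

The sequence $\sigma^+$ is obtained by doubling every position of $\sigma$, and $\dbl(\sigma)$ by doubling every position but the first and the last.
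Thus $(abca)^+=aabbccaa$ and $\dbl(abca)=abbcca$.
The set $\Perm{r,s}$ consists of all concatenations of $s$ permutations of the same $r$ letters.
A sequence is $\Perm{r,s}$-free if it contains no member of this set. The $N$- and $M$-shaped sequences are
\begin{align*}
N_k&=12\cdots k\,(k+1)\,k\cdots 212\cdots k\,(k+1),\\
M_k&=12\cdots k\,(k+1)\,k\cdots 212\cdots k\,(k+1)\,k\cdots 21.
\end{align*}

We use the following form of Ackermann's function, where $F^{(t)}$ denotes the $t$-fold iterate of $F$:
\[
F_0(x)=x+1,\qquad F_{k+1}(x)=F_k^{(x+2)}(x),\qquad \alpha(n)=\min\{k\ge 1: F_k(0)\ge n\}.
\]
The value $F_k(x)$ increases with $k$ and $x$, and we have $F_1(x)=2x+2$ and $F_2(x)\ge x^2$.
None of our asymptotic statements depends on which standard version of $\alpha$ is used.
Implied constants may depend on the forbidden sequence.

\subsection{Earlier Work on Doubling}\label{sect:history}

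The known results have pointed toward invariance under doubling.
Adamec, Klazar, and Valtr~\cite{AKV92} proved that $\dbl(abab)$ has a linear extremal function.
Klazar and Valtr extended this to all $N$-shaped sequences.
Their theorem is the only result on forbidden sequences that our proofs take from the literature.

\begin{theorem}[Klazar and Valtr~\cite{KV94}]\label{thm:KV}
For every fixed $k$, $\Ex(N_k^+,n)=O(n)$.
\end{theorem}

The first nonlinear case, $\dbl(ababa)$, was listed as a problem in Klazar's survey~\cite{Klazar02}.
Pettie bounded its extremal function by $O(n\alpha^2(n))$ in~\cite{Pettie11} and by $O(n\alpha(n))$ in~\cite{Pettie15},
which matches the bound of Hart and Sharir~\cite{HS86} for $ababa$.
He also proved in~\cite{Pettie15} that the sharp bounds for longer alternations, and for the sets $\Perm{r,s}$, survive doubling.
Many bounds for individual sequences are obtained by embedding them in every member of some $\Perm{r,s}$~\cite{Nivasch10,GPT14},
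and these bounds survive as well.

Pettie did expect doubling to matter for \emph{sets} of forbidden sequences.
The sequences $ababa$ and $abcacbc$ each have extremal function $\Theta(n\alpha(n))$~\cite{HS86,Pettie11},
and so does the pair $\{ababa,abcaccbc\}$~\cite{PettieOrigins}.
Pettie~\cite[\S9]{Pettie15} and Nivasch~\cite{NivaschZone} conjectured that the pair $\{ababa,abcacbc\}$ is linear.

For $M$-shaped sequences, Pettie~\cite[\S8]{Pettie15} proved $\Ex(M_{2^k},n)=\Omega(n\alpha^{k+1}(n))$
and raised the possibility of an upper bound $n\cdot\operatorname{poly}(\alpha(n))$.

\subsection{New Results}\label{sect:results}

Throughout the paper we let
\[
w=abcacbc,\qquad w'=abcaccbc,\qquad u=wa=abcacbca,\qquad u'=w'a=abcaccbca.
\]

\begin{theorem}\label{thm:main}
$\Ex(u,n)=\Theta(n\alpha(n))$, whereas $\Ex(u',n)$ and $\Ex(\dbl(u),n)$ are $\Theta(n\alpha^2(n))$.
\end{theorem}

To our knowledge, no forbidden sequence was previously known to have extremal function $\Theta(n\alpha^2(n))$.
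In the related setting of 0-1 matrices, Geneson and Pettie~\cite{GP26} list this function among the bounds not known to be sharp.
The proof of Theorem~\ref{thm:main} passes through a strengthening of the conjecture of Pettie and Nivasch.

\begin{theorem}\label{thm:pair}
A $2$-sparse sequence over $n$ letters that contains neither $ababa$ nor $abcacbc$ has length $O(n)$.
\end{theorem}

Our general bound is stated in terms of $\gamma_\sigma(n)=\max_{1\le k\le n}\Ex(\sigma,k)/k$, which is at least $1$.

\begin{theorem}\label{thm:general}
For every $\sigma$ there is a constant $C$ such that
\[
\Ex(\sigma,n)\le \Ex(\dbl(\sigma),n)\le \Ex(\sigma^+,n)=O\big(n\cdot(\alpha(n)\gamma_\sigma(n))^C\big).
\]
\end{theorem}

Call $\sigma$ \emph{tame} if $\Ex(\sigma,n)=O(n\alpha^d(n))$ for some constant $d$.
By Theorem~\ref{thm:general}, $\sigma$ is tame if and only if $\sigma^+$ is.
Likewise, for each $t\ge1$, the bound $n2^{O(\alpha^t(n))}$ holds for $\sigma$ if and only if it holds for $\sigma^+$.

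\begin{theorem}\label{thm:M}
$M_k$ is tame for every $k$.
\end{theorem}

Together with Pettie's lower bounds, this shows that the $M_k$ have infinitely many different orders of growth between $n\alpha(n)$ and $n2^{\alpha(n)}$.

\subsection{Organization}

Section~\ref{sect:lower} proves the lower bounds of Theorem~\ref{thm:main}.
Section~\ref{sect:basic} collects some elementary transformations.
Section~\ref{sect:linear} contains the linear bound that separates $u$ from $u'$, and the proof of Theorem~\ref{thm:pair}.
Section~\ref{sect:teeth} describes a decomposition of sequences, which is used in Section~\ref{sect:upper} to finish the proof of Theorem~\ref{thm:main}.
Theorems~\ref{thm:general} and~\ref{thm:M} are proved in Sections~\ref{sect:general} and~\ref{sect:M}.
Section~\ref{sect:conclusions} lists open problems.

\section{Lower Bounds}\label{sect:lower}

\subsection{Construction of the Sequences}

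We define sequences $T_d(i,j)$ for $d\in\{0,1,2\}$ and $i,j\ge0$.
Apart from the base cases, $T_1$ is the Hart-Sharir sequence~\cite{HS86} and $T_2$ is one of Pettie's Class~I sequences~\cite[\S8]{Pettie15}.
What is new in this section is that $T_2$ avoids $u'$.

Each sequence is partitioned into \emph{live} and \emph{dead} blocks.
The live blocks of $T_d(i,j)$ have length $j$, and together they consist of exactly the first occurrences of the letters.
The base cases are as follows.
\begin{itemize}
\item $T_0(i,j)$ is the live block $12\cdots j$ followed by the dead block $j\cdots21$.
\item For $d\ge1$, $T_d(0,j)$ is the single live block $12\cdots j$.
\item For $d,i\ge1$, $T_d(i,0)$ consists of three empty live blocks.
\end{itemize}
For $d,i,j\ge1$, let $\Tbot=T_d(i,j-1)$, let $L$ be its number of live blocks, and put
\[
\Tmid=T_{d-1}(i,L),\qquad \Ttop=T_d(i-1,\|\Tmid\|).
\]

\paragraph{Composition.}
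Replace each live block $x_1x_2\cdots$ of $\Ttop$ by a copy of $\Tmid$ in which the letters, in order of first appearance, are named $x_1,x_2,\ldots$.
Call the result $\Tsub$. Its live blocks are those of the copies of $\Tmid$, so they have length $L$.

\paragraph{Shuffling.}
Replace each live block $y_1\cdots y_L$ of $\Tsub$ by a copy of $\Tbot$ on fresh letters,
with $y_p$ appended to the $p$th live block of the copy for $1\le p\le L$. The result is $T_d(i,j)$.

\medskip
The letters of $T_d(i,j)$ fall into \emph{classes}: one for $\Tsub$ and one for each copy of $\Tbot$.
Restricting $T_d(i,j)$ to a class gives $\Tsub$ or a copy of $\Tbot$.

\subsection{Analysis of the Sequences}

\begin{lemma}\label{lem:Tprops}
Let $d\ge1$.
\begin{enumerate}
\item If $x$ precedes $y$ in a live block of $T_d(i,j)$, then every non-first $x$ precedes every non-first $y$.
\item Let $i,j\ge1$ and let $y$ be a letter of a copy of $\Tbot$. If a non-first $x$ lies between two $y$s, then $x$ is in the class of $y$.
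\end{enumerate}
\end{lemma}

\begin{proof}
The only foreign occurrences inside a copy of $\Tbot$ are first occurrences of letters of $\Tsub$, which gives Part 2.
Part 1 is vacuous in the base cases. Otherwise $x$ belongs to a copy of $\Tbot$.
If $y$ does too, use induction on $j$. If $y$ belongs to $\Tsub$, its non-first occurrences follow the whole copy.
\end{proof}

The statements about $T_1$ in the next lemma are known~\cite{HS86,PettieOrigins}. We prove them along with the new one.

\begin{lemma}\label{lem:Tfree}
$T_1(i,j)$ contains neither $ababa$ nor $w'$, and $T_2(i,j)$ does not contain $u'$.
\end{lemma}

\begin{proof}
We use induction on $(d,i,j)$. There is nothing to prove if $i=0$ or $j=0$.

Consider $ababa$ and $d=1$. By Lemma~\ref{lem:Tprops}(2), the two letters of a copy lie in one class, which by induction is that of $\Tsub$.
If they do not share a live block of $\Ttop$, composition merely repeats their first occurrences and creates no new alternation.
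If they do, Lemma~\ref{lem:Tprops}(1) shows that the restriction of $\Tsub$ to them has the form $xy\,yx\,x^*y^*$, which is $ababa$-free.

Now suppose there is a copy of $w'$ (if $d=1$) or of $u'$ (if $d=2$). Number its positions
\[
a_1\,b_2\,c_3\,a_4\,c_5\,c_6\,b_7\,c_8\;(a_9).
\]

\emph{The copy lies in $\Tsub$.}
By Lemma~\ref{lem:Tprops}(2), applied to $b_2c_5b_7$ and $c_6b_7c_8$, the letters $b,c$ lie in one class.
If this is the class of a copy of $\Tbot$, then $c_3a_4c_5$ puts $a$ there too, contrary to the inductive hypothesis.
So $b,c$ belong to $\Tsub$. Suppose $a$ belongs to a copy of $\Tbot$.
For $d=2$ this is excluded by $a_1c_5a_9$.
For $d=1$, the occurrences $b_2,c_3$ lie between two $a$s and so come from one live block of $\Tsub$.
The restriction of $\Tsub$ to $\{b,c\}$ is then $bc\,cb\,b^*c^*$, which leaves no room for $c_5c_6b_7$.
Hence $a$ belongs to $\Tsub$ as well.

\emph{The occurrence $a_4$ lies in a copy of $\Tmid$.}
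Suppose not. The occurrences of a letter inside its copy of $\Tmid$ precede all of its other occurrences.
So if a position after $a_4$ lay in a copy of $\Tmid$, that copy would contain one of $a_1,b_2,c_3$, and therefore $a_4$.
Thus all positions from $a_4$ onward are non-first occurrences of $\Ttop$.
By Lemma~\ref{lem:Tprops}(1), $c_6b_7c_8$ shows that $b$ and $c$ do not share a live block of $\Ttop$,
and $a_4b_7$ shows that if $a$ and $b$ share one, then $a$ comes first in it.
Replace each of $a_1,b_2,c_3$ that lies in a copy of $\Tmid$ by the first occurrence of its letter in $\Ttop$.
Only $a_1$ and $b_2$ can lie in the same copy, so the order of the positions is preserved.
We have found the forbidden sequence in $\Ttop$, a contradiction.

It follows that $a_1,b_2,c_3,a_4$ lie in one copy $Q$ of $\Tmid$, which replaced a live block $B$ of $\Ttop$ containing $a,b,c$.
By Lemma~\ref{lem:Tprops}(1), the positions $c_6b_7c_8$ cannot all follow $Q$, so $c_6$ lies in $Q$.
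If $d=1$ this is impossible, since $c$ occurs only twice in $Q$.
If $d=2$, then $Q$ is $w'$-free, so $c_8$ and $a_9$ follow $Q$.
By Lemma~\ref{lem:Tprops}(1), $c$ precedes $a$ in $B$, and so the first $c$ in $Q$ precedes the first $a$.
Together with $a_1c_3a_4c_5$ it forms $cacac$ in $Q$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:lower}
$\Ex(u,n)=\Omega(n\alpha(n))$ and $\Ex(u',n)=\Omega(n\alpha^2(n))$.
\end{lemma}

\begin{proof}
Every letter of $T_d(i,j)$ occurs $\nu_d(i)$ times, where $\nu_0(i)=2$ and, for $d\ge1$,
\[
\nu_d(0)=1,\qquad \nu_d(i)=\nu_d(i-1)+\nu_{d-1}(i)-1.
\]
Thus $\nu_1(i)=i+1$ and $\nu_2(i)=\binom{i+1}{2}+1$.

We claim that $\|T_d(i,j)\|\le F_{2(i+d)+1}(j)$. This is clear if one of $d,i,j$ is zero.
Otherwise use induction on $i+d$, and put $k=2(i+d)-1$.
The number of live blocks of $T_d(i,j)$ equals $\|\Ttop\|\le F_k^{(2)}(L)$.
Iterating over $j$, this number is at most
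\[
F_k^{(2j)}(3)\le F_{k+1}(2j+2)\le F_{k+1}^{(2)}(j)=:y.
\]
Hence $\|T_d(i,j)\|\le jy\le y^2\le F_{k+1}^{(3)}(j)\le F_{k+2}(j)$, as claimed.

For large $n$, take $i=\lfloor(\alpha(n)-7)/2\rfloor$ and $d\in\{1,2\}$.
Then $\|T_d(i,3)\|\le F_{2i+5}(3)\le F_{2i+6}(0)<n$.
Concatenate copies of $T_d(i,3)$ over disjoint alphabets so as to use between $n/2$ and $n$ letters.
This creates no $ababa$ or $u'$, since any two letters of these sequences interleave.
We always have $L\ge3$, so all blocks have length at least $3$.
By~\eqref{eq:sparsify} there is a $3$-sparse subsequence of length at least $n\nu_d(i)/6$.
It is $u'$-free when $d=2$. It is $u$-free when $d=1$, because $ababa\prec u$.
\end{proof}

\section{Sequence Transformations}\label{sect:basic}

\subsection{Sparse and Blocked Sequences}

\begin{lemma}\label{lem:blocked}
Let $r=\|\sigma\|$, and let $X$ have $n$ letters and $m$ blocks.
\begin{enumerate}
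\item If $X$ is $\sigma$-free, then $|X|\le\Ex(\sigma,n)+(r-1)m$.
\item If $X$ is $\sigma^+$-free, then $|X|\le\Ex(\dbl(\sigma),n)+2n+(r-1)m$.
\item If $X$ is $N_k^+$-free, then $|X|=O(n+m)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part 1 follows from~\eqref{eq:sparsify}.
For Part 2, deleting the first and last occurrence of each letter leaves a $\dbl(\sigma)$-free sequence.
Part 3 follows from Part 1 and Theorem~\ref{thm:KV}.
\end{proof}

\subsection{Anchored Subsequences}

\begin{definition}
A subsequence $X$ of $S$, regarded as a set of positions, is \emph{left-anchored} if each of its letters occurs in $S$ before the start of $X$.
It is \emph{right-anchored} if each of its letters occurs in $S$ after the end of $X$. It is \emph{anchored} if it is one or the other.
For $g\ge1$, the sequence $S$ is \emph{$g$-thin} if every anchored subsequence $X$ satisfies
\[
|X|\le g\cdot(\|X\|+\bl{X}).
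\]
\end{definition}

Subsequences of a $g$-thin sequence are $g$-thin.
For general patterns we obtain thinness by induction on catenated permutations, a method that goes back to Klazar~\cite{Klazar92}.
Fix a sequence $\tau$ with $r=\|\tau\|\ge2$ and an integer $N$.
Let $g_s=g_s(\tau,N)$ be the least $g\ge1$ such that $|S|\le g\cdot(\|S\|+\bl{S})$
for every $\tau$-free, $\Perm{r,s}$-free $S$ with $\|S\|,\bl{S}\le N$.

\begin{lemma}\label{lem:formations}
With this notation:
\begin{enumerate}
\item $g_1\le r$.
\item For $s\ge2$, every $\tau$-free, $\Perm{r,s}$-free $S$ with $\|S\|,\bl{S}\le N$ is $g_{s-1}$-thin.
\item $\Ex(\tau,N)\le N\prod_{s=2}^{|\tau|}(3g_s)$.
\end{enumerate}
\end{lemma}

\begin{proof}
A $\Perm{r,1}$-free sequence has fewer than $r$ letters, which gives Part 1.
An anchored subsequence of a $\Perm{r,s}$-free sequence is $\Perm{r,s-1}$-free, which gives Part 2.

Let $f_s$ be the maximum of $|S|/\|S\|$ over nonempty, $r$-sparse, $\tau$-free, $\Perm{r,s}$-free sequences with at most $N$ letters. Then $f_1=1$.
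For $s\ge2$, take such an $S$ with $n$ letters and remove the first occurrence of each letter.
This leaves at most $n$ intervals $I$. Each is $r$-sparse and left-anchored, so $|I|\le f_{s-1}\|I\|$.
Keeping one occurrence of each letter of each $I$ gives a subsequence with at most $n$ blocks, so $\sum_I\|I\|\le 2g_sn$.
Hence $f_s\le 1+2f_{s-1}g_s\le 3f_{s-1}g_s$.
Part 3 follows because every member of $\Perm{r,|\tau|}$ contains $\tau$.
\end{proof}

\section{A Linear Bound}\label{sect:linear}

Removing the last letter of $u$ leaves $w$, which is nonlinear.
Nevertheless, the right-anchored subsequences of a $u$-free sequence obey a linear bound.
This is the one step of the upper bound that fails for $u'$.

Cut a sequence into \emph{windows} by repeatedly removing the longest prefix with at most $17$ distinct letters.

\begin{lemma}\label{lem:linear}
Let $X$ have $n$ letters and let $A$ be a permutation of them. If the concatenation $XA$ is $u$-free, then $X$ has at most $3n+1$ windows.
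\end{lemma}

\begin{proof}
Name the letters $1,\ldots,n$ in order of first appearance. First and last occurrences refer to $X$.
Call a window \emph{ordinary} if it has exactly $17$ letters and contains no first or last occurrence.
At most $2n+1$ windows are not ordinary. We show that at most $n$ are ordinary.

\paragraph{Five letters in each window.}
Let $W$ be ordinary, and select one occurrence in $W$ of each of its letters.
Write $b\lhd c$ if $b<c$, the selected $b$ precedes the selected $c$, and the last $c$ precedes the last $b$.
This is a partial order on the $17$ letters.

Suppose it has a chain of five letters. By the Erd\H{o}s-Szekeres theorem, three of them, $x<y<z$, appear in $A$ in monotone order.
Their first, selected, and last occurrences, followed by their occurrences in $A$, form one of
\[
\underline{x}\,\underline{y}\,\underline{z}\;\;\underline{x}\,y\,\underline{z}\;\;z\,\underline{y}\,x\;\;\underline{z}\,y\,\underline{x}
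\qquad\text{or}\qquad
x\,y\,\underline{z}\;\;\underline{x}\,\underline{y}\,\underline{z}\;\;z\,\underline{y}\,\underline{x}\;\;x\,\underline{y}\,\underline{z}.
\]
In each case the underlined letters form $u$, a contradiction.
So the order is a union of four antichains, and one of them has five letters $x_1<\cdots<x_5$. They have the following property.
\begin{quote}
$(*)$ If $b<c$ are among $x_1,\ldots,x_5$, then $cbc$ appears in the suffix of $X$ that begins with $W$.
\end{quote}
Indeed, if the selected $c$ precedes the selected $b$, follow these by the last $c$.
Otherwise, since $b\lhd c$ fails, the last $b$ precedes the last $c$, and both follow the selected $c$.

\paragraph{A potential function.}
Let $P$ be a prefix of $X$, with letters $1,\ldots,p$.
For $a\le p$, let $p_a$ be the number of distinct letters seen up to and including the final $a$ of $P$, and put $J_a=\{a,a+1,\ldots,p_a\}$.
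Let $\phi(P)$ be the least number of sets $J_a$ needed to cover $\{1,\ldots,p\}$.
As $P$ is extended, the sets $J_a$ only grow.
So $\phi$ increases by at most one at a first occurrence and never increases elsewhere.
It starts at zero and is nonnegative. It therefore suffices to show that $\phi(PW)\le\phi(P)-1$ when $P$ is the prefix preceding an ordinary window $W$.

At the end of $P$, no $J_a$ contains both $x_t$ and $x_{t+2}$.
If one did, then $b=x_{t+1}$ and $c=x_{t+2}$ would satisfy $a<b<c\le p_a$.
The first occurrences of $a,b,c$ and the final $a$ of $P$ would form $abca$.
These are followed by $cbc$, by $(*)$, and then by the $a$ in $A$, giving $u$.

Take a minimum cover at the end of $P$, and members $J\ni x_3$ and $J'\ni x_5$ of it.
By the last paragraph they are distinct and neither contains $x_1$. So both lie within $\{x_1,x_1+1,\ldots,p\}$.
The window $W$ contains $x_1$ and no new letter. Hence at the end of $W$ we have $J_{x_1}=\{x_1,x_1+1,\ldots,p\}$,
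and this one set can replace both $J$ and $J'$ in the cover.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pair}]
Let $X$ be $2$-sparse and contain neither $ababa$ nor $w$. Let $A$ list its letters in order of last appearance.
Suppose that $XA$ contains $u=abcacbca$. The part of the copy in $A$ has distinct letters, so it is a suffix of $bca$.
It has length at least two, because $X$ is $w$-free.
Thus $c$ precedes $a$ in $A$, while $abcac$ appears in $X$.
The last $a$ of $X$ follows the last $c$, so $X$ contains $acaca$, a contradiction.
By Lemma~\ref{lem:linear}, $X$ has at most $3n+1$ windows, and each has length at most $\Ex(ababa,17)$.
\end{proof}

\section{A Decomposition into Teeth}\label{sect:teeth}

We now split the occurrences of each letter into groups called teeth.
The construction is a variant of Pettie's derivation trees~\cite{PettieSharp,Pettie15}, with teeth in the role of his quills.
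We describe it through nested partitions of ranks, as in Tarjan's analysis of path compression~\cite{Tarjan75}.
In this form, the nesting of two letters can be read off by comparing two integers.

Let $S$ have $n$ letters and be partitioned into $m$ blocks, numbered from $0$. Put $h=\alpha(m)$.
An \emph{$x$-cell} is the union of the blocks with numbers in $[t2^x,(t+1)2^x)$, for an integer $t$.
The \emph{rank} $\rk(a)$ of a letter $a$ is the least $x\ge0$ such that one $(x+1)$-cell contains every $a$.
Note that $2^{\rk(a)}\le m$, so $\rk(a)<F_h(0)$.

Define partitions $\mathcal P_h,\ldots,\mathcal P_0$ of the integers in $[0,F_h(0))$, in which every part of $\mathcal P_l$ has the form $[x,F_l(x))$.
The partition $\mathcal P_h$ has one part. To obtain $\mathcal P_{l-1}$, cut each part $[y,F_l(y))$ of $\mathcal P_l$ into the $y+2$ parts
\[
\big[F_{l-1}^{(t)}(y),\,F_{l-1}^{(t+1)}(y)\big),\qquad 0\le t\le y+1.
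\]
The parts of $\mathcal P_0$ are singletons. Let $e_l(a)$ be the least element of the part of $\mathcal P_l$ containing $\rk(a)$. Then
\[
\rk(a)=e_0(a)\ge e_1(a)\ge\cdots\ge e_h(a)=0.
\]
The value $e_{l-1}(a)$ determines $e_l(a)$, and each value $y$ of $e_l$ arises from at most $y+2$ values of $e_{l-1}$.

\begin{definition}
An \emph{$l$-piece} of $a$ is the set of all occurrences of $a$ in one $e_l(a)$-cell, provided this set is nonempty.
For $l\ge1$, each $l$-piece lies in a unique $(l-1)$-piece, its \emph{parent}.
A piece of $a$ is \emph{outer} if it includes one of the first two or last two occurrences of $a$, and \emph{inner} otherwise.
An \emph{$l$-tooth} is an inner $l$-piece whose parent is outer.
\end{definition}

A letter has at most two $0$-pieces, and they are outer. Its $h$-pieces are single occurrences. Children of inner pieces are inner.
Hence every occurrence, apart from the first two and last two of each letter, lies in exactly one tooth.

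\begin{lemma}\label{lem:count}
If $S$ is $g$-thin, then for each $l\in\{1,\ldots,h\}$ there are at most $g\cdot(4n+24m)$ $l$-teeth.
\end{lemma}

\begin{proof}
There are at most $4n$ outer $(l-1)$-pieces. We count their children.
A piece that includes every occurrence of its letter needs separate attention, so first note when this happens.
If $\rk(a)\ge1$, then $a$ meets two $\rk(a)$-cells, and no piece includes every $a$.
If $\rk(a)=0$, then $a$ occurs at most twice and has no teeth. We discard the letters of rank $0$.

Group the remaining outer $(l-1)$-pieces by the value $x=e_{l-1}(a)$ of their letter, by their $x$-cell, and by whether their letter occurs after that cell.
A letter that does not occur after the cell occurs before it.
Within a group the value $y=e_l(a)$ is constant.
Keep one occurrence from each child of each piece in the group.
The result is an anchored subsequence with one letter for each piece, and its part in each $y$-cell is a block.

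For a fixed $x$, these subsequences have at most $2\lceil m/2^y\rceil\le 4m/2^y$ blocks in total.
Summing over $x$ gives at most
\[
\sum_{y\ge0}(y+2)\,\frac{4m}{2^y}=24m
\]
blocks. By thinness the subsequences have total length at most $g\cdot(4n+24m)$, and every $l$-tooth contributes one occurrence to them.
\end{proof}

\begin{lemma}[Nesting]\label{lem:nesting}
Let $p$ and $q$ be $l$-teeth of the letters $a$ and $b$, respectively.
Suppose that some occurrence in $q$ lies between two occurrences in $p$, or in the same block as an occurrence in $p$.
\begin{enumerate}
\item If $e_l(a)\le e_l(b)$, then $b$ occurs twice before $p$ and twice after $p$.
\item If $e_l(a)<e_l(b)$, then $b$ occurs twice before the first $a$ of $S$ and twice after the last.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $C$ be the $e_l(b)$-cell containing $q$. Since $q$ is inner, $b$ occurs twice on each side of $C$.
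If $e_l(a)\le e_l(b)$, then $p$ lies in a single $e_l(b)$-cell. This cell contains an occurrence in $q$, so it is $C$.
If $e_l(a)<e_l(b)$, then the part of $\mathcal P_l$ containing $\rk(a)$ lies entirely below $e_l(b)$.
So $\rk(a)+1\le e_l(b)$, and $C$ contains every $a$.
\end{proof}

\section{Upper Bounds on $u$-free and $\dbl(u)$-free Sequences}\label{sect:upper}

We use two relations between $u$ and zig-zags. First, $u=a\,bcacbca$, where $bcacbca$ is isomorphic to $N_2=1232123$. Second, $u\prec M_2$.

\begin{lemma}\label{lem:reduction}
If $S$ is $3$-sparse, $u^+$-free and $g$-thin, with $n$ letters, then $|S|=O(g\,n\,\alpha(n))$.
\end{lemma}

\begin{proof}
Remove the first two occurrences of each letter. This leaves at most $2n$ intervals $I$ of $S$.
Every letter of $I$ occurs twice before $I$, so $I$ is $N_2^+$-free. By Theorem~\ref{thm:KV}, $|I|=O(\|I\|)$.
Keeping one occurrence of each letter of each $I$ gives a subsequence $S'$ with $m\le 2n$ blocks and $|S|=O(|S'|+n)$.

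Decompose $S'$ into teeth. Fix $l$, and let $Y_l$ be the subsequence formed by the $l$-teeth, with each tooth renamed as a letter of its own.
It has at most $m$ blocks. We claim that it is $N_4^+$-free.

Suppose that five teeth form $N_4^+=(1234543212345)^+$.
Each of them has an occurrence between two occurrences of any other.
Two $l$-pieces of one letter do not interleave, so the teeth belong to five distinct letters of $S'$, which we also call $1,\ldots,5$.
Lemma~\ref{lem:nesting} applies to every ordered pair of these teeth.
\begin{itemize}
\item If $e_l(1)\le e_l(3)$, then the letter $3$ occurs twice before tooth $1$. So $S'$ contains $(3\,1232123)^+$, which is $u^+$.
\item If $e_l(3)\le e_l(5)$, then in the same way $S'$ contains $(5\,3454345)^+$, which is $u^+$.
\item Otherwise $e_l(1)>e_l(3)>e_l(5)$. The letter $3$ occurs twice after the last $5$, and the letter $1$ occurs twice after the last $3$.
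The teeth supply $(153135)^+$, so $S'$ contains $(153135\,31)^+$, which is $u^+$.
\end{itemize}
This proves the claim. By Lemmas~\ref{lem:blocked}(3) and~\ref{lem:count}, $|Y_l|=O(gn)$. Therefore
\[
|S'|\le 4n+\sum_{l=1}^{\alpha(m)}|Y_l|=O(g\,n\,\alpha(n)).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We apply Lemma~\ref{lem:reduction} three times, to a $3$-sparse sequence $S$ with $n$ letters that avoids $u$, $\dbl(w)$, or $\dbl(u)$.
In each case $S$ is $\dbl(u)$-free, and hence $u^+$-free.
Moreover, its left-anchored subsequences are $N_2^+$-free, so they obey a linear bound by Lemma~\ref{lem:blocked}(3).
It remains to bound a right-anchored subsequence $X$.

\emph{$S$ is $u$-free.}
By~\eqref{eq:sparsify}, $X$ has a $3$-sparse subsequence $X'$ of length at least $|X|-2\bl{X}$.
Some permutation $A$ of the letters of $X'$ follows it in $S$, so $X'A$ is $u$-free.
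By Lemma~\ref{lem:linear}, $|X'|\le(3\|X\|+1)\Ex(u,17)$. So $S$ is $O(1)$-thin, and $\Ex(u,n)=O(n\alpha(n))$.

\emph{$S$ is $\dbl(w)$-free.}
Then $X$ is $(abcacb)^+$-free. Since $abcacb$ is isomorphic to the subsequence $132123$ of $N_2$, $X$ is $N_2^+$-free.
So $S$ is $O(1)$-thin, and $\Ex(\dbl(w),n)=O(n\alpha(n))$. (This bound was first proved in~\cite{Pettie15}, by a different method.)

\emph{$S$ is $\dbl(u)$-free.}
Then $X$ is $w^+$-free. By Lemma~\ref{lem:blocked}(2) and the previous case, $|X|=O(\|X\|\alpha(n)+\bl{X})$.
So $S$ is $O(\alpha(n))$-thin, and $\Ex(\dbl(u),n)=O(n\alpha^2(n))$.

Finally, $u'\prec\dbl(u)$ gives $\Ex(u',n)\le\Ex(\dbl(u),n)$. Lemma~\ref{lem:lower} supplies the matching lower bounds.
\end{proof}

\section{Doubling an Arbitrary Sequence}\label{sect:general}

Theorem~\ref{thm:general} is trivial for sequences on one letter, so let $r=\|\sigma\|\ge2$. Fix $N$ and $s\ge2$, and put
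\[
h=\alpha(N),\qquad \gamma=\gamma_\sigma(N),\qquad g=g_{s-1}(\sigma^+,N).
\]
For $n,m\le N$, let $\Phi(n,m)$ be the maximum length of a $\sigma^+$-free, $\Perm{r,s}$-free sequence with at most $n$ letters and at most $m$ blocks.
We bound $\Phi$ by the division into local and global letters of~\cite{HS86,ASS89}, treating unrepeated occurrences separately as in~\cite{Pettie15}.
The link with $\Ex(\sigma,\cdot)$ comes from random sampling, in the style of Clarkson and Shor~\cite{CS89}.

\subsection{A Sampling Lemma}

Call a letter \emph{heavy} in an interval if it occurs there at least twice.

\begin{lemma}\label{lem:sampling}
Let $X$ be a nonempty $\sigma^+$-free sequence with $n\le N$ letters, cut into at most $2M$ intervals of length at most $\lceil|X|/M\rceil$.
Let $H$ be the sum, over the intervals, of the number of heavy letters. For every $K\ge2$,
\[
H\le 2|X|/K+O\big((\gamma n+M)\log K\big).
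\]
\end{lemma}

\begin{proof}
For real $D>0$, let $R_D$ be the number of intervals with at least $D$ heavy letters. We claim that
\begin{equation}\label{eq:RD}
D\cdot R_D\le 16r(\gamma n+M).
\end{equation}
If $D<8r$ this follows from $R_D\le 2M$. Otherwise sample each letter independently with probability $8r/D$.
By Chebyshev's inequality, an interval with at least $D$ heavy letters has at least $r$ sampled heavy letters with probability at least $1/2$.
Go from left to right through the intervals in which this happens.
From each, choose a sampled heavy letter different from the previous $r-1$ choices.
The chosen letters form an $r$-sparse sequence. It is $\sigma$-free, since each choice occurs twice in its own interval and $X$ is $\sigma^+$-free.
Its length is therefore at most $\gamma$ times the number of sampled letters.
Taking expectations gives $R_D/2\le\gamma n\cdot 8r/D$, which proves~\eqref{eq:RD}.

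Put $\ell=|X|/M$. No interval has more than $\lfloor\lceil\ell\rceil/2\rfloor\le\ell$ heavy letters.
The intervals with at most $\ell/K$ heavy letters contribute at most $2|X|/K$ to $H$.
Every other interval has between $D$ and $2D$ heavy letters for some $D=\ell/2^t$ with $1\le t\le\lceil\log_2K\rceil$.
Each such $D$ contributes at most $2DR_D$, and~\eqref{eq:RD} finishes the proof.
\end{proof}

\subsection{A Recurrence for $\Phi$}

Let $S$ be a $\sigma^+$-free, $\Perm{r,s}$-free sequence with at most $N$ letters and $m\le N$ blocks.
Group the blocks into $M\le m/2$ consecutive \emph{segments}, the $q$th of which has $m_q$ blocks.
A letter is \emph{local} if it occurs in only one segment, and \emph{global} otherwise.
Let $\check n_q$ be the number of local letters of the $q$th segment and $\hat n$ the number of global letters.

\begin{recurrence}\label{rec:Phi}
There is a number $G\ge16$, independent of $S$ and of the segments, with $G=O(\gamma g\log(2gh))$ and
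\[
|S|\le\sum_{q=1}^M\Phi(\check n_q,m_q)+\Big(1+\frac1h\Big)\Phi(\hat n,2M)+G\cdot(\hat n+m).
\]
\end{recurrence}

\begin{proof}
The sum accounts for the local letters. Let $X$ be the subsequence of global letters, which we may assume is nonempty.
Cut $X$ at the segment boundaries, and also after every $\lceil|X|/M\rceil$th position.
This gives at most $2M$ intervals, with at most $m+M\le2m$ blocks in total. Define $H$ as in Lemma~\ref{lem:sampling}.

The occurrences of letters that are not heavy in their interval form a sequence with at most $2M$ blocks, so they number at most $\Phi(\hat n,2M)$.
Each letter of an interval also occurs outside it. Hence the remaining occurrences in an interval split into a left-anchored and a right-anchored subsequence.
Since $S$ is $g$-thin by Lemma~\ref{lem:formations}(2),
\[
|X|\le\Phi(\hat n,2M)+g\cdot(H+4m).
\]
Apply Lemma~\ref{lem:sampling} with $K=2g(h+1)$ to obtain
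\[
|X|\le\Phi(\hat n,2M)+\frac{|X|}{h+1}+O\big(\gamma g\log(2gh)\big)\cdot(\hat n+m),
\]
and solve for $|X|$.
\end{proof}

\begin{lemma}\label{lem:solve}
Let $\lambda=1+1/h$. If $i,j\ge0$, $n,m\le N$, and $m\le 8F_i^{(j)}(2)$, then
\[
\Phi(n,m)\le\lambda^{i+1}G\cdot\big((i+2)n+(i+1)jm\big).
\]
\end{lemma}

\begin{proof}
We use induction on $(i,j)$. If $j=0$, then $m\le16$ and $\Phi(n,m)\le16n$.
To pass from $j$ to $j+1$, let $z=F_i^{(j)}(2)\ge2$. We may assume that $8z<m\le8F_i(z)$.
Group the blocks into $M=\lceil m/(8z)\rceil$ segments of at most $8z$ blocks each, so that $2M\le m/(2z)$.
We claim that
\begin{equation}\label{eq:global}
\Phi(\hat n,2M)\le\lambda^iG\cdot\big((i+1)\hat n+im\big).
\end{equation}
If $i=0$, then $M=2$ and $\Phi(\hat n,4)\le4\hat n$. If $i\ge1$, then $z\le F_{i-1}^{(z-2)}(2)$, so
\[
2M\le m\le 8F_{i-1}^{(z+2)}(z)\le 8F_{i-1}^{(2z)}(2).
\]
Now~\eqref{eq:global} follows from the inductive hypothesis for $(i-1,2z)$, because $2z\cdot2M\le m$.

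The inductive hypothesis for $(i,j)$ bounds the local terms of Recurrence~\ref{rec:Phi}. Altogether
\begin{align*}
\Phi(n,m)&\le\lambda^{i+1}G\cdot\Big((i+2)(n-\hat n)+(i+1)jm+(i+1)\hat n+im+\hat n+m\Big)\\
&=\lambda^{i+1}G\cdot\big((i+2)n+(i+1)(j+1)m\big).\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
The first two inequalities hold because $\sigma\prec\dbl(\sigma)\prec\sigma^+$.
Since $N\le F_h(2)$, Lemma~\ref{lem:solve} applies with $i=h$ and $j=1$ to all $n,m\le N$.
Write $g_s=g_s(\sigma^+,N)$. As $\lambda^{h+1}\le4$, we obtain
\[
g_s\le4(h+2)G=O\big(h\gamma\,g_{s-1}\log(2g_{s-1}h)\big).
\]
Starting from $g_1\le r$, induction gives $g_s=O\big((h\gamma\log(2h\gamma))^{s-1}\big)=O((h\gamma)^s)$ for each fixed $s$.
By Lemma~\ref{lem:formations}(3), $\Ex(\sigma^+,N)=O(N(h\gamma)^C)$ with $C=\sum_{s=2}^{2|\sigma|}s$.
\end{proof}

\section{$M$-shaped Sequences}\label{sect:M}

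\begin{lemma}\label{lem:wrap}
Let $\tau_1$ and $\tau_2$ be sequences that both begin and end with the letter $y$, and let $x$ be a new letter.
If $\tau_1\tau_2$ is tame, then so is $\tau=x\,\tau_1\,x\,\tau_2\,x$.
\end{lemma}

\begin{proof}
The sequence $\tau_1y\tau_2$ is contained in $(\tau_1\tau_2)^+$ and has the same alphabet, so it is tame by Theorem~\ref{thm:general}.
Say that its extremal function is $O(n\alpha^d(n))$. Let $r=\|\tau\|$ and $g_s=g_s(\tau,N)$.
By Parts 1 and 3 of Lemma~\ref{lem:formations}, it suffices to prove that for $s\ge2$,
\begin{equation}\label{eq:wrap}
g_s=O\big(\alpha(N)\,g_{s-1}^2+\alpha^d(N)\big).
\end{equation}

Let $S$ be $\tau$-free and $\Perm{r,s}$-free, with $n\le N$ letters and $m\le N$ blocks. It is $g$-thin for $g=g_{s-1}$.
Decompose $S$ into teeth. At most $4n$ occurrences lie in no tooth.
For each $l$ and each block, consider the occurrences in the block that belong to $l$-teeth, and the values of $e_l$ on their letters.
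\emph{Mark} an occurrence if fewer than $r$ distinct values among these exceed its own.

Fix $l$, and group the marked occurrences in $l$-teeth by the value $e$ of $e_l$ and by their $e$-cell.
Each group is anchored, because teeth are inner pieces. Each tooth meets at most one group, and each block meets at most $r$ groups.
By thinness and Lemma~\ref{lem:count}, the groups have total length at most
\[
g\cdot\big(g\cdot(4n+24m)+rm\big).
\]
Summing over $l$, there are $O(\alpha(N)g^2(n+m))$ marked occurrences.

Let $U$ consist of the unmarked occurrences that lie in teeth.
By Lemma~\ref{lem:nesting}(2), an occurrence in $U$ of a letter $y$ shares its block with $r$ distinct letters,
each of which occurs in $S$ before the first $y$ and after the last $y$.
Suppose that $U$ contains $\tau_1y\tau_2$, and apply this to the middle $y$.
Its block lies strictly between $\tau_1$ and $\tau_2$, because $\tau_1$ ends with $y$ and $\tau_2$ begins with $y$.
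The copy uses $r-1$ letters, so one of the $r$ letters, say $x$, is not among them.
The copy begins and ends with $y$, so $S$ contains $x\tau_1x\tau_2x$, a contradiction.
By Lemma~\ref{lem:blocked}(1), $|U|=O(n\alpha^d(N)+m)$, and~\eqref{eq:wrap} follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:M}]
We have $M_k=1\,\tau_1\,1\,\tau_2\,1$ with $\tau_1=\tau_2=2\cdots(k+1)\cdots2$.
For $k=1$ the sequence $\tau_1\tau_2=22$ is tame.
For $k\ge2$ it is contained in $M_{k-1}^+$ and has the same number of letters, so it is tame by induction and Theorem~\ref{thm:general}.
Now apply Lemma~\ref{lem:wrap}.
\end{proof}

\section{Conclusions}\label{sect:conclusions}

Doubling can cost a factor of $\alpha(n)$, and it never costs more than a polynomial in $\alpha(n)$ and $\gamma_\sigma(n)$.
We have not closed the gap between these statements, and we expect that the first describes the worst case.

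\begin{conjecture}
For every $\sigma$, $\Ex(\dbl(\sigma),n)=O(n\,\alpha(n)\,\gamma_\sigma(n))$.
\end{conjecture}

The doubling problem has an analogue for light 0-1 matrices~\cite{Pettie11,GP26}, in which the letters are ordered.
Our proofs of Lemmas~\ref{lem:linear} and~\ref{lem:reduction} find $u$ with its letters in several different orders, so they do not settle that version.

Finally, the exponent of $\alpha(n)$ that our proof gives for $M_k$ grows quickly with $k$, while the known lower bound on it is logarithmic in $k$.
It would be interesting to determine this exponent and, more ambitiously, to characterize the tame sequences.

\end{document}
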